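\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ow}{\overline{\omega}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Extending foliations with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic foliations, extension of foliations, persistent singularities}

\begin{document}

\begin{abstract}
Let $\F$ be a codimension one foliation on a smooth ample divisor $X\subseteq Y$ with $\dim X\geqslant 3$. If $N_{X/Y}\otimes N_\F^{-1}$ is ample, we show that a single obstruction decides whether $\F$ extends to $Y$, whatever its singularities. It vanishes, for instance, when the persistent singular scheme is generically reduced, or when $Y$ is homogeneous and $\dim X\geqslant 4$. On a smooth projective hypersurface of dimension at least $2q+2$, every codimension $q$ foliation with $\deg\F\leqslant\deg X-2$ extends. For $q=1$ this doubles the known range, and examples show that it is optimal up to an additive constant depending only on the dimension.
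\end{abstract}

\maketitle

\section{Introduction}

Cerveau \cite{Cer} asked when a singular holomorphic foliation $\F$ on a smooth hypersurface $X\subseteq\P^{n+1}$ is the restriction of a foliation on $\P^{n+1}$. For codimension one foliations and $n\geqslant 3$, Figueira \cite{Fig} proved that $\deg X>2\deg\F+1$ is sufficient. Foliations of degree one were later treated completely in \cite{FKLM}: they always extend, except on the quadric threefold.

Perrella and Velazquez \cite{PV} studied the question for a divisor $X$ in an arbitrary variety $Y$. For ample $X$, their main theorem produces an extension under two assumptions: the singularities of $\F$ are \emph{unobstructed}, meaning that every local infinitesimal unfolding can be prolonged, and
\[
H^1\big(X,\I_{\Per}\otimes N_\F\otimes N_{X/Y}^{-j}\big)=0\quad\text{for all } j\geqslant 1 .
\]
Here $\I_{\Per}$ is the ideal of the scheme $\Per(\F)$ of persistent singularities. They deduce that a foliation with unobstructed singularities extends if $\dim X\geqslant 3$ and $N_{X/Y}\otimes N_\F^{-2}$ is ample \cite[Theorem 1.4]{PV}.

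We work under the weaker condition that $N_{X/Y}\otimes N_\F^{-1}$ is ample. In this range the unobstructedness assumption can be dropped, and only the first of the groups above matters.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth ample divisor of dimension $n\geqslant 3$ in a smooth projective variety $Y$. Let $\F$ be a codimension $1$ foliation on $X$ such that $A=N_{X/Y}\otimes N_\F^{-1}$ is ample. Then $\F$ has at most one extension to $Y$, and there is a class
\[
o(\F)\in H^1\big(X,\I_{\Per}\otimes N_\F\otimes N_{X/Y}^{-1}\big)
\]
which vanishes if and only if the extension exists. It vanishes in each of the following cases:
\begin{enumerate}
\item[(a)] $\Per(\F)$ is generically reduced;
\item[(b)] $N_{X/Y}\otimes N_\F^{-2}$ is big;
\item[(c)] there are an embedding of $X$ in a smooth variety $Z$ with $\dim Z\leqslant 2n-3$ and a line bundle $H$ on $X$ such that $T_Z|_X\otimes H$ is generically globally generated and $A\otimes H^{-1}$ is big.
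\end{enumerate}
\end{theorem}

Case (b) contains \cite[Theorem 1.4]{PV}. Case (c) removes the exponent $2$, still with no condition on the singularities. When $n\geqslant 4$ one may take $Z=Y$, and then $H$ can be chosen depending only on $Y$. The choice $H=\OO_X$ gives the following.

\begin{corollary}\label{cor:hom}
Let $Y$ be a homogeneous projective variety and $X\subseteq Y$ a smooth ample divisor with $\dim X\geqslant 4$. Every codimension $1$ foliation $\F$ on $X$ with $N_{X/Y}\otimes N_\F^{-1}$ ample extends uniquely to $Y$.
\end{corollary}

In projective space we can also reach the boundary case $N_\F\simeq N_{X/Y}$, and treat foliations of higher codimension.

\begin{theorem}\label{thm:hyp}
Let $X\subseteq\P^{n+1}$ be a smooth hypersurface and $\F$ a codimension $q$ foliation on $X$. Then $\F$ extends uniquely to $\P^{n+1}$ in each of the following cases:
\begin{enumerate}
\item $n\geqslant 2q+2$ and $\deg X\geqslant\deg\F+2$;
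\item $n=3$, $q=1$ and $\deg X\geqslant\frac32(\deg\F+1)$;
\item $n=3$, $q=1$, $\deg X\geqslant\deg\F+2$ and $\Per(\F)$ is generically reduced.
\end{enumerate}
\end{theorem}

Figueira's condition reads $\deg X\geqslant 2(\deg\F+1)$, so (1) and (2) improve it in every dimension. The non-extendable foliations in \cite{Fig} live on surfaces and on the quadric threefold. Taking the latter, which comes from \cite{LPT}, as a model, we construct examples in all dimensions and degrees.

\begin{theorem}\label{thm:ex}
For all $n\geqslant 3$ and $e\geqslant 2$ there are a smooth hypersurface $X\subseteq\P^{n+1}$ of degree $e$ and a codimension $1$ foliation $\F$ on $X$ with $\deg\F\leqslant e+2n-7$ that does not extend. For $n=3$ it has degree $e-1$ and $\Per(\F)$ is reduced.
\end{theorem}

Thus Theorem \ref{thm:hyp}(3) is sharp in every degree, and for $q=1$ the bound in Theorem \ref{thm:hyp}(1) is within $2n-6$ of the best possible. Letting $e\to\infty$, we also see that in no dimension can the hypothesis of Corollary \ref{cor:hom} be weakened to the ampleness of $c_1(N_{X/Y})-s\,c_1(N_\F)$ for some $s<1$.

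We do not know whether the ampleness of $A$ alone always forces $o(\F)=0$. For hypersurfaces of $\P^4$, the bound in (3) remains unproved when $\Per(\F)$ is non-reduced and (2) does not apply.

Section \ref{sec:prel} fixes notation and shows that $\Per(\F)$ is pure. Theorem \ref{thm:main} is proved in Section \ref{sec:ample} and Theorem \ref{thm:hyp} in Section \ref{sec:hyp}. The examples occupy Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

We work over $\C$. We freely use the Lefschetz theorems, the Zariski decomposition on surfaces and the Kodaira--Nakano theorem, by which $H^i(X,\Omega^p_X\otimes B^{-1})=0$ for $B$ ample and $i+p<\dim X$; see \cite{Laz}.

\subsection{Extensions of foliations}
A codimension $q$ foliation $\F$ on a smooth variety $X$ is given by a line bundle $L$ and a form $\omega\in H^0(X,\Omega^q_X\otimes L)$ whose zero scheme $\Sing(\F)$ has codimension at least two, and which is locally decomposable and integrable on $X^\circ=X\setminus\Sing(\F)$. For $q=1$ we have $L=N_\F$, and the condition is $\omega\wedge d\omega=0$. On a projective hypersurface of dimension at least three, the degree of $\F$ is defined by $L=\OO_X(\deg\F+q+1)$.

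As in \cite{Fig,PV}, an \emph{extension} of $\F$ along $i:X\hookrightarrow Y$ is a foliation on $Y$ defined by a twisted form $\ow$ with $i^*\ow=\omega$. If $X$ is an ample divisor, a form with $i^*\ow=\omega$ cannot vanish along a divisor, because $\omega$ does not.

\subsection{Persistent singularities}
Let $q=1$. The following scheme was introduced in \cite{MMQ}.

\begin{definition}
The scheme $\Per(\F)$ is defined by the ideal $\I_{\Per}$ of functions $h$ such that, locally, $h\,d\omega\in\omega\wedge\Omega^1_X$.
\end{definition}

Contracting $\omega\wedge d\omega=0$ with a vector field $v$ gives $\omega(v)\,d\omega=\omega\wedge i_vd\omega$. Hence $\Per(\F)$ is a subscheme of $\Sing(\F)$.

\begin{lemma}\label{lem:pure}
Every associated point of $\Per(\F)$ has codimension two in $X$. In particular, $\Per(\F)$ is reduced if it is generically reduced.
\end{lemma}

\begin{proof}
Locally, multiplication by $d\omega$ embeds $\OO_{\Per}$ in $Q=\Omega^2_X/(\omega\wedge\Omega^1_X)$. Since $\omega$ has no divisorial zeros, the sequence
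\[
0\to\OO_X\xrightarrow{\ \omega\ }\Omega^1_X\xrightarrow{\omega\wedge}\Omega^2_X\to Q\to 0
\]
is exact. By the Auslander--Buchsbaum formula, the associated points of $Q$ have codimension at most two. Those of $\OO_{\Per}$ also lie in $\Sing(\F)$.
\end{proof}

\section{Extensions from an ample divisor}\label{sec:ample}

In this section $X$ is a smooth ample divisor of dimension $n\geqslant 3$ in a smooth projective variety $Y$, and $\F$ is a codimension $1$ foliation defined by $\omega$. We write $N=N_{X/Y}$, $L=N_\F$ and $A=N\otimes L^{-1}$. Since $\Pic Y\simeq\Pic X$, the bundle $L$ has a unique extension $\overline L$ to $Y$. Following the strategy of \cite{Fig}, we first extend $\omega$ as a form and then ask whether it is integrable.

\subsection{Reduction to a single obstruction}

\begin{lemma}\label{lem:lift}
If $A$ is ample, there is a unique $\ow\in H^0(Y,\Omega^1_Y\otimes\overline L)$ with $i^*\ow=\omega$.
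\end{lemma}

\begin{proof}
Put $E_j=\Omega^1_Y(\log X)(-jX)\otimes\overline L$. The kernel of the surjection $\Omega^1_Y\otimes\overline L\to\Omega^1_X\otimes L$ is $E_1$. For $j\geqslant 1$, the quotient $E_j/E_{j+1}$ is an extension of $B_j^{-1}$ by $\Omega^1_X\otimes B_j^{-1}$, where $B_j=A\otimes N^{j-1}$ is ample. Its $H^0$ and $H^1$ therefore vanish. The same is true of $E_j$ for $j\gg0$, by Serre duality and Serre vanishing. By descending induction $H^0(Y,E_1)=H^1(Y,E_1)=0$.
\end{proof}

Now let $\ow\in H^0(Y,\Omega^1_Y\otimes\overline L)$ be any form with $i^*\ow=\omega$. In local analytic coordinates with $X=\{t=0\}$, write
\[
\ow\equiv\omega+t\eta+h\,dt\pmod{t^2,\ t\,dt},
\]
with $\eta\in\Omega^1_X$ and $h\in\OO_X$. The form $\ow\wedge d\ow$ pulls back to zero on $X$, so it is a section of $\Omega^3_Y(\log X)(-X)\otimes\overline L^{2}$. Its residue is a global section
\[
\beta\in H^0(X,\Omega^2_X\otimes L^2\otimes N^{-1}).
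\]
Expanding $\ow\wedge d\ow$ gives the usual expression from the theory of unfoldings (cf.\ \cite[Section 2.3]{PV}):
\begin{equation}\label{eq:beta}
\beta=h\,d\omega-\omega\wedge(\eta-dh).
\end{equation}

\begin{proposition}\label{prop:obs}
Assume that
\begin{equation}\label{eq:van}
H^0(X,\Omega^1_X\otimes A^{-1})=0\quad\text{and}\quad H^0(X,\Omega^2_X\otimes A^{-2}\otimes N^{-j})=0\ \text{ for all } j\geqslant 0,
\end{equation}
as happens when $A$ is ample. The following are equivalent:
\begin{enumerate}
\item[(i)] $\ow$ is integrable;
\item[(ii)] $\beta=0$;
\item[(iii)] $\ow$, as a section of $\Omega^1_Y\otimes\overline L$, vanishes on the scheme $\Per(\F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (iii) says that locally $h\in\I_{\Per}$. Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{eq:beta}.

If (iii) holds, then $\beta$ is a global section of
\[
\omega\wedge(\Omega^1_X\otimes A^{-1})\simeq(\Omega^1_X\otimes A^{-1})/N^{-1}.
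\]
This sheaf has no non-zero global sections, by \eqref{eq:van} and $H^1(X,N^{-1})=0$. This gives (ii).

Finally, suppose that $\ow$ is not integrable. Let $j\geqslant 1$ be maximal such that $\ow\wedge d\ow$ is a section of $\Omega^3_Y(\log X)(-jX)\otimes\overline L^2$, and let $\beta_j\in H^0(X,\Omega^2_X\otimes L^2\otimes N^{-j})$ be its residue. We claim that $\beta_j\neq0$. Near a point of $X^\circ$ there is a vector field in $\ker\ow$ transverse to $X$. Choose coordinates $(x,y_1,\dots,y_{n-1},t)$ in which this field is $\partial_t$, $X=\{t=0\}$ and $\F$ is defined by $dx$. Up to a unit, $\ow=dx+t^l\sigma$, where $l\geqslant 1$ and $\sigma=\sum b_i\,dy_i$ is not divisible by $t$. Then
\[
\ow\wedge d\ow=t^l\Big(l\,dx\wedge\frac{dt}{t}\wedge\sigma+\text{a holomorphic form}\Big).
\]
Hence $j=l$ and $\beta_j=-l\,dx\wedge\sigma|_X\neq0$. By \eqref{eq:van} we must have $j=1$, so $\beta\neq0$. Thus (ii) implies (i).
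\end{proof}

\subsection{Vanishing of the obstruction}
The next statement is the main step. We test $\beta$ on the locus where a fixed vector field of $Z$ is tangent to $\F$. This is in the spirit of the dimension counts used for symmetric differentials on subvarieties of small codimension, as in \cite{Sch}.

\begin{proposition}\label{prop:key}
If $A$ is ample and condition \textup{(c)} of Theorem \ref{thm:main} holds, then $\beta=0$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of $\Sing(\F)$, and let $I'\subseteq\OO_X$ be the ideal of zeros of $\ow$ as a section of $\Omega^1_Y|_X\otimes L$. Locally $I'=I+(h)$. By \eqref{eq:beta}, the coefficients of $\beta$ lie in $I'$, and $\omega\wedge\beta=0$. Therefore on $X^\circ$ there is a morphism $\theta:T_\F\to A^{-1}$ such that
\begin{equation}\label{eq:theta}
i_v\beta=\theta(v)\,\omega\quad\text{for } v\in T_\F .
\end{equation}
Suppose that $\beta\neq0$, so that $\theta\neq0$.

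\emph{Step 1: a surface.} Put $B=A\otimes H^{-1}$ and take a general point $p\in X^\circ$. Then $\theta_p\neq0$, and $T_Z|_X\otimes H$ is generated at $p$ by global sections. Since a multiple of $B$ is the sum of an ample and an effective divisor, $B$ is big on every subvariety through $p$. Choose $v\in H^0(X,T_Z|_X\otimes H)$ with $v(p)$ tangent to $\F$ and $\theta(v(p))\neq0$.

The points of $X^\circ$ where $v$ is tangent to $\F$ are the zeros of a section of $(T_Z|_X/T_\F)\otimes H$. On $X^\circ$ this is a vector bundle of rank $\dim Z-n+1\leqslant n-2$. So these points contain an irreducible surface through $p$. Let $\pi:S\to X$ be a resolution of its closure such that
\[
I\OO_S=\OO_S(-D)\quad\text{and}\quad I'\OO_S=\OO_S(-D')
\]
for effective divisors $D$ and $D'$. Since $I\subseteq I'$, the divisor $E=D-D'$ is effective.

\emph{Step 2: $E$ is big.} By continuity, $\pi^*v$ is a regular section of $\pi^*(T_X\otimes H)$. Moreover, $\theta(v)$ is a non-zero rational section of $\pi^*B^{-1}$. Read \eqref{eq:theta} as an identity between twisted sections of $\pi^*\Omega^1_X$. The coefficients of $i_v\beta$ lie in $\OO_S(-D')$, while those of $\omega$ generate $\OO_S(-D)$. Hence
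\[
0\neq\theta(v)\in H^0\big(S,\OO_S(E)\otimes\pi^*B^{-1}\big).
\]
Since $\pi^*B$ is big, so is $E$.

\emph{Step 3: $E$ is not big.} The form $\ow$ gives a nowhere vanishing morphism
\[
\OO_S(D')\otimes\pi^*L^{-1}\longrightarrow\pi^*(\Omega^1_Y|_X).
\]
Its composition with the projection to $\pi^*\Omega^1_X$ vanishes along $E$. On each component of $E$ it is therefore an isomorphism onto $\pi^*N^{-1}$. In other words, $D'+\pi^*A$ has degree zero on every component of $E$.

Let $P$ be the positive part of the Zariski decomposition of $E$. It is nef, supported on $E$, and big by Step 2. As $D'$ is effective and $\pi^*A$ is nef and big, we reach the contradiction
\[
0=P\cdot(D'+\pi^*A)\geqslant P\cdot\pi^*A>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An extension can only be defined by the form $\ow$ of Lemma \ref{lem:lift}, which proves uniqueness. On $\Sing(\F)$ the section $\ow$ takes values in $N^{-1}\otimes L=A^{-1}$. Define
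\[
o(\F)=\ow|_{\Per(\F)}\in H^0(\Per(\F),A^{-1})\simeq H^1(X,\I_{\Per}\otimes A^{-1}),
\]
where the isomorphism comes from $H^0(X,A^{-1})=H^1(X,A^{-1})=0$. By Proposition \ref{prop:obs}, $\F$ extends if and only if $o(\F)=0$, if and only if $\beta=0$.

In case (a), Lemma \ref{lem:pure} shows that $\Per(\F)$ is reduced and has no isolated points. Then $H^0(\Per(\F),A^{-1})=0$, as observed in \cite[Section 3.2]{PV}. In case (b), a non-zero $\beta$ would embed a line bundle of Iitaka dimension $n\geqslant 3$ in $\Omega^2_X$. Bogomolov's theorem excludes this, since an invertible subsheaf of $\Omega^p_X$ has Iitaka dimension at most $p$ \cite[Corollary 6.9]{EV}. Case (c) is Proposition \ref{prop:key}.
\end{proof}

\section{Extensions from a projective hypersurface}\label{sec:hyp}

\subsection{Forms on the cone}
Let $V=\C^{n+2}$, with radial vector field $R$. Let $X=\{f=0\}$ be smooth of degree $e$, and let $C\subseteq V$ be its cone. For $x\in C\setminus\{0\}$ put $T_x=\ker df_x\subseteq V$. This hyperplane depends only on the corresponding point of $X$, which we also denote by $x$. The \emph{degree} of a homogeneous polynomial tensor on $V$ will mean the degree of its coefficients.

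Let $\F$ have codimension $q\leqslant n-1$ and degree $m$, and put $k=m+q+1$. It is defined by a $q$-form $\omega$ on $C\setminus\{0\}$ with $i_R\omega=0$ and $i_Rd\omega=k\omega$. The following lemma is known, cf.\ \cite[Lemma 3.1]{Fig}.

\begin{lemma}\label{lem:cone}
There is a closed homogeneous polynomial $(q+1)$-form $\Theta$ on $V$, of degree $m$, such that $\ow=\frac1k i_R\Theta$ pulls back to $\omega$ and $d\ow=\Theta$.
\end{lemma}

\begin{proof}
The partial derivatives of $f$ generate an ideal of depth $n+1$ in $\OO_C$. Hence wedging with $df$ gives a free resolution
\[
0\to\OO_C\to\Omega^1_V|_C\to\dots\to\Omega^q_V|_C\to\Omega^q_C\to0 .
\]
So $\Omega^q_C$ has depth at least $n+1-q\geqslant 2$ at the vertex, and $\omega$ is the pullback of a homogeneous polynomial form $\omega_1$. In particular $k>0$. Take $\Theta=d\omega_1$ and apply Cartan's formula.
\end{proof}

Over $X^\circ$, integrability shows that $d\omega$ is locally the product of $\omega$ and a $1$-form. Thus $\Theta_x|_{T_x}$ is decomposable, and it is non-zero because $i_Rd\omega=k\omega$.

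\begin{lemma}\label{lem:curve}
Let $\sigma$ be a homogeneous polynomial $1$-form of degree less than $e-1$. Let $W\subseteq X$ be a locally closed subset such that $\sigma_x|_{T_x}=0$ for all $x\in W$. Then $\sigma_x=0$ at every non-isolated point $x$ of $W$.
\end{lemma}

\begin{proof}
Take an irreducible curve in $W$ through $x$. Along its closure $\sigma$ is proportional to $df$, which vanishes nowhere. The ratio is a regular section of a line bundle of negative degree, hence zero.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $\tau$ be a homogeneous polynomial map $V\to(V^\vee)^{\otimes s}$ of degree less than $e-1$, with $s\leqslant n$. If $\tau_x$ vanishes on $T_x^{\otimes s}$ for all $x\in X$, then $\tau=0$.
\end{lemma}

\begin{proof}
For $s=0$, $\tau$ is a multiple of $f$ of degree less than $e$. For $s\geqslant 1$, fix $x$ and $u_2,\dots,u_s\in T_x$. The set $\{y\in X: u_2,\dots,u_s\in T_y\}$ has dimension at least $n-s+1\geqslant 1$ at $x$. By Lemma \ref{lem:curve}, $\tau_x(u,u_2,\dots,u_s)=0$ for every $u\in V$. Now apply induction to $\tau(u,\cdot,\dots,\cdot)$ for each fixed $u$.
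\end{proof}

In all cases of Theorem \ref{thm:hyp} we have $m\leqslant e-2$. Applying Lemma \ref{lem:tensor} with $s=q+1$ to the difference of the differentials of two extensions proves uniqueness.

For existence it suffices to show that $\Theta$ is decomposable on $V$. Indeed, $\ow=\frac1ki_R\Theta$ is then decomposable, and $d\ow=\Theta$ is the product of $\ow$ and a $1$-form wherever $\ow\neq0$.

\subsection{Hypersurfaces of dimension at least $2q+2$}

\begin{proof}[Proof of Theorem \ref{thm:hyp}(1)]
For $x\in X^\circ$ let $K_x\subseteq T_x$ be the kernel of $\Theta_x|_{T_x}$. These spaces form a subbundle of corank $q+2$ of $V\otimes\OO_{X^\circ}$.

We first show that $K_x$ lies in the kernel of $\Theta_x$ on all of $V$. Fix $u\in K_x$ and $u_1,\dots,u_{q-1}\in T_x$. The set
\[
W=\{y\in X^\circ: u\in K_y\ \text{ and }\ u_1,\dots,u_{q-1}\in T_y\}
\]
is locally defined by $2q+1<n$ equations, so $x$ is not isolated in it. By Lemma \ref{lem:curve}, the $1$-form $\Theta(u,u_1,\dots,u_{q-1},\cdot)$ vanishes at $x$. Since $T_x$ is a hyperplane, this means that $i_u\Theta_x=0$.

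Thus $\Theta_x$ is a non-zero $(q+1)$-form on the $(q+2)$-dimensional space $V/K_x$. Its kernel in $V$ has codimension $q+1$ and meets $T_x$ in $K_x$, so it is transverse to $T_x$. Near $x$, choose a holomorphic retraction $\rho$ onto $C$ whose fibers are tangent to $\ker\Theta$ along $C$. The form $\Theta_0=\rho^*d\omega$ is closed and decomposable, and equals $\Theta$ at the points of $C$. Write
\[
\Theta=\Theta_0+f\Psi .
\]
Differentiating gives $df\wedge\Psi=0$ along $C$. That is, $\Psi$ pulls back to zero on $C$.

By the Pl\"ucker relations, $\Theta$ is decomposable if and only if $i_w\Theta\wedge\Theta=0$ for all $w\in\bigwedge^qV$. These expressions form a polynomial tensor of degree $2m$ in $2q+2$ vector arguments. It vanishes along $C$, so it equals $f\tau$ with $\tau$ polynomial of degree $2m-e<e-1$. Near $x$,
\[
\tau(w)=i_w\Theta_0\wedge\Psi+i_w\Psi\wedge\Theta,
\]
and this vanishes at $x$ when all the arguments lie in $T_x$. By continuity $\tau_x$ vanishes on $T_x^{\otimes(2q+2)}$ for every $x\in X$. As $2q+2\leqslant n$, Lemma \ref{lem:tensor} gives $\tau=0$.
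\end{proof}

\subsection{Threefolds}
For $n=3$ and $q=1$ the sets $W$ above may be finite. We use instead Zariski's description of the vector fields tangent to a smooth hypersurface (see \cite{Est}), together with the closedness of $\Theta$. The partial derivatives of $f$ form a regular sequence. So every polynomial vector field annihilating $f$ is $G\,\nabla f$ for a skew-symmetric polynomial matrix $G$, and it is zero if its degree is less than $e-1$.

\begin{proof}[Proof of Theorem \ref{thm:hyp}(2)]
Define a vector field $P$ of degree $2m$ by
\[
\Theta\wedge\Theta=i_P(dx_0\wedge\dots\wedge dx_4),
\]
and suppose that $P\neq0$. The skew-symmetric matrix $M$ of $\Theta$ then has rank $4$ over $\C(V)$, with kernel spanned by $P$. Since $i_R\Theta\neq0$, the field $P$ is not proportional to $R$. Since $\Theta$ is closed, $\Div P=0$.

The form $\Theta\wedge\Theta$ pulls back to zero on $C$, so $P(f)=e\,g f$ for a polynomial $g$. Then $P-gR$ annihilates $f$, and
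\[
P=gR+G\,\nabla f
\]
with $G$ homogeneous and skew-symmetric. Taking divergences gives
\[
0=(2m+4)\,g+\sum_{i,j}\partial_iG_{ij}\,\partial_jf .
\]
Therefore $g=\delta^{\mathsf T}\nabla f$ for a homogeneous polynomial vector $\delta$, and
\[
P=\Gamma\,\nabla f,\qquad \Gamma=G+R\,\delta^{\mathsf T},\qquad\deg\Gamma=2m-e+1 .
\]

Now $M\Gamma\,\nabla f=0$, and the rows of $M\Gamma$ have degree $3m-e+1$, which is less than $e-1$ by hypothesis. Hence $M\Gamma=0$, and $\Gamma=P\,b^{\mathsf T}$ for a rational vector $b$. For every rational vector $\zeta$ with $\zeta^{\mathsf T}R=0$ we get
\[
(\zeta^{\mathsf T}P)(b^{\mathsf T}\zeta)=\zeta^{\mathsf T}G\,\zeta=0 .
\]
As $P$ is not proportional to $R$, the vector $b$ must be. Thus $\Gamma=P_1R^{\mathsf T}$, and $P_1$ is polynomial because all the $x_jP_1$ are. It follows that $P=e\,fP_1$.

The equation $\Div P=0$ now says that $eP_1+(\Div P_1)R$ annihilates $f$. This field has degree $2m-e<e-1$, so it is zero. Then $P$ is proportional to $R$, a contradiction. Hence $\Theta\wedge\Theta=0$.
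\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}(3)]
If $k<e$, apply Theorem \ref{thm:main}(a). Let $k=e$. Then $A=\OO_X$, and \eqref{eq:van} holds by Kodaira--Nakano and $H^0(X,\Omega^1_X)=H^0(X,\Omega^2_X)=0$. By Proposition \ref{prop:obs} and Lemma \ref{lem:pure}, it suffices to show that $\ow$ vanishes on every irreducible curve $\Sigma\subseteq\Sing(\F)$.

Along the punctured cone $\widehat\Sigma$ we have $\ow=h\,df$, with $h$ homogeneous of degree zero, hence constant. At a general point $x\in\widehat\Sigma$, either $d\omega_x=0$, or $x$ is a Kupka point and $T_x\widehat\Sigma=\ker d\omega_x$ by Kupka's theorem (see \cite[Section 2.3]{PV}). In both cases
\[
i_u\Theta=\alpha(u)\,df\quad\text{for } u\in T_x\widehat\Sigma .
\]
Where $\partial_jf\neq0$, the form $\alpha$ is the pullback of $-i_{\partial_j}\Theta/\partial_jf$. So $\alpha$ is a holomorphic, $\C^*$-invariant $1$-form on the normalization of $\widehat\Sigma$, and $\alpha(R)=kh$. If $h\neq0$, it defines a holomorphic connection on the pullback of $\OO(-1)$ to the normalization of $\Sigma$. This is impossible for a line bundle of non-zero degree, so $h=0$.
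\end{proof}

\section{Foliations that do not extend}\label{sec:ex}

\subsection{The construction}
Fix $e\geqslant 2$ and $r=n-2\geqslant 1$. Choose distinct $\lambda_1,\dots,\lambda_r\in\C$ with sum $e-\frac12$ such that no non-empty subsum is an integer. Define homogeneous polynomials $\varphi_j(y_1,\dots,y_r)$ of degree $j$ by
\[
\Phi(t)=\prod_{i=1}^r(1-ty_i)^{\lambda_i}=\sum_{j\geqslant 0}\varphi_j\,t^j .
\]
Statements like the next one are familiar from the theory of rational Cherednik algebras, cf.\ \cite{CE}.

\begin{lemma}\label{lem:phi}
The origin is the only critical point of $\varphi_e$.
\end{lemma}

\begin{proof}
Let $y\neq0$ be a critical point, and let $a_1,\dots,a_s$ be the distinct non-zero values of its coordinates. Put $Q=\prod_l(1-a_lt)$ and $\psi=\Phi/Q=\sum\psi_jt^j$, with $\psi_j=0$ for $j<0$. The vanishing of $d\varphi_e$ implies that $t^{e-1}$ has coefficient zero in each series $\psi\,Q/(1-a_lt)$. The polynomials $Q/(1-a_lt)$ span those of degree less than $s$, so $\psi_{e-1}=\dots=\psi_{e-s}=0$.

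On the other hand, $Q\psi'=Q_1\psi$ with $\deg Q_1<s$. This expresses $j\psi_j$ as a linear combination of $\psi_{j-1},\dots,\psi_{j-s}$. Hence $\psi$ is a polynomial. But its exponent at $t=1/a_1$ is not an integer.
\end{proof}

On $\P^{n+1}$ take coordinates $x_0,x_1,y_1,\dots,y_r,z_0,z_1$, and set
\[
g_i=z_i^{e-1}+x_i^{e-1},\qquad f=x_0g_0+x_1g_1+\varphi_e .
\]
The three summands of $f$ involve disjoint sets of variables and have isolated critical points, so $X=\{f=0\}$ is smooth. Put
\[
\ell_i=x_1^2-x_0y_i,\qquad c=\sum_{j<e}\varphi_j\,x_0^j\,x_1^{2e-1-2j}-x_0^e\,g_1 .
\]
Since $\deg c=2\sum\lambda_i$, the closed form
\[
\xi=\frac{dc}{c}-\sum_{i=1}^r\lambda_i\frac{d\ell_i}{\ell_i}
\]
descends to $X$. Let $\F$ be the foliation it defines.

Near $\{x_0=0,\ x_1\neq0\}$, a branch of $\prod\ell_i^{\lambda_i}$ is
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{j\geqslant 0}\varphi_j\,x_0^j\,x_1^{2e-1-2j}.
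\end{equation}
On $X$ we have $\varphi_e/x_1=-g_1-x_0g_0/x_1$, and therefore
\begin{equation}\label{eq:contact}
c-\Lambda\equiv x_0^{e+1}\big(g_0/x_1-\varphi_{e+1}/x_1^3\big)\pmod{x_0^{e+2}} .
\end{equation}
So $\xi=d\log(c/\Lambda)$ vanishes to order at least $e$ along $\{x_0=0\}$. Counting poles and zeros gives
\begin{equation}\label{eq:deg}
\deg\F\leqslant(2e-1)+2r-e-2=e+2n-7 .
\end{equation}

We need a little more about the divisor of $\xi$. The homogeneous coordinate ring of $X$ is factorial by the Lefschetz theorem, and linear forms are prime in it. So is $\ell_i$: it has rank $3$, and when $e=2$ the quadrics $\ell_i+af$ with $a\neq0$ have rank at least $4$. The vector field $w=f_{z_1}\partial_{z_0}-f_{z_0}\partial_{z_1}$ annihilates $f$ and the $\ell_i$, while
\begin{equation}\label{eq:w}
c\,\xi(w)=w(c)=(e-1)^2x_0^{e+1}(z_0z_1)^{e-2}.
\end{equation}
It follows that no $\ell_i$ divides $c$ on $X$, and that $\{x_0=0\}$ is the only zero of $\xi$ of order at least $e$.

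\begin{proposition}\label{prop:nonext}
The foliation $\F$ does not extend to $\P^{n+1}$.
\end{proposition}

\begin{proof}
Suppose it does. Near each point of $X^\circ$ the extension has a first integral $u$ whose restriction to $X$ is a submersion, and $\xi=a(u)\,du$ on $X$ with $a$ meromorphic. The forms $a(u)\,du$ glue to a closed meromorphic form $\overline\xi$ on a connected neighborhood of $X^\circ$ in $\P^{n+1}$. Now $X^\circ$ contains a complete curve, and meromorphic functions on a connected neighborhood of a complete curve in $\P^{n+1}$ are rational \cite[Theorem 3.3]{HM}. So $\overline\xi$ is rational.

Every hypersurface meets $X^\circ$, and along $X^\circ$ the form $\overline\xi$ is locally the pullback of $\xi$ under a retraction. Hence $\overline\xi$ has simple poles. Moreover, its poles of a given residue, or its zeros of a given order, cut on $X$ the corresponding reduced divisor of $\xi$. Consequently
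\[
\overline\xi=\frac{d\overline c}{\overline c}-\sum_i\lambda_i\frac{d\overline\ell_i}{\overline\ell_i},
\]
where $\overline c$ is a polynomial and $\overline\ell_i$ is a quadric restricting to $\ell_i$. For the same reason, $\overline\xi$ vanishes to order at least $e$ along the hyperplane $\{x_0=0\}$.

We claim that $\overline\ell_i=\ell_i$. Otherwise $e=2$ and $\overline\ell_i=\ell_i+af$ with $a\neq0$, so $\overline\ell_i$ cuts an irreducible quadric on $\{x_0=0\}$. The pullback of $\overline\xi$ to this hyperplane is zero. Yet its residue along that quadric is an integer minus a non-empty subsum of the $\lambda_j$. This contradiction proves the claim.

Thus $d\log(\overline c/\Lambda)$ is divisible by $x_0^e$ in the ambient space. So $\overline c$ is a non-zero constant multiple of $\Lambda$ modulo $x_0^{e+1}$. This is absurd, since the coefficient of $x_0^e$ in \eqref{eq:Lambda} is $\varphi_e/x_1$, which is not a polynomial.
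\end{proof}

\subsection{The singularities in dimension three}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By \eqref{eq:deg} and Proposition \ref{prop:nonext}, only the last assertion remains. Let $r=1$ and drop the index $i$ from $y_i,\ell_i,\lambda_i$. Then $\lambda=e-\frac12$ and $\varphi_j=a_jy^j$, with all $a_j\neq0$. The polynomial $U(s)=\sum_{j<e}a_js^j$ satisfies $(1-s)U'+\lambda U=-e\,a_es^{e-1}$. Using this with $s=x_0y/x_1^2$, together with $f=0$, we find that $\omega=x_0^{-e}c\,\ell\,\xi$ equals
\[
\omega=e(x_1g_0+yg_1)\,dx_0+2e\,\varphi_e\,dx_1-x_1\,d\varphi_e-\ell\,dg_1+\lambda g_1\,d\ell .
\]
We examine three loci that cover $X$.

\emph{The line $x_0=x_1=y=0$.} At its generic point its ideal is $\mathfrak p=(x_0,y)$. Modulo $\mathfrak p^2$ we have $x_1\equiv-x_0g_0/g_1$ and
\[
\omega\equiv\big(\tfrac12g_1y-(e-1)g_0x_1\big)\,dx_0-\lambda g_1x_0\,dy .
\]
So the coefficients of $\omega$ generate $\mathfrak p$.

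\emph{The locus $x_0=0$, $x_1=1$.} By \eqref{eq:contact}, near this locus $\omega$ is a unit times $(e+1)\rho\,dx_0+x_0\,d\rho$, where $\rho\equiv g_0-\varphi_{e+1}$ modulo $x_0$. Its zeros on the locus form the curve $\{x_0=\rho=0\}$, with equations
\[
z_0^{e-1}=a_{e+1}y^{e+1},\qquad z_1^{e-1}=-1-a_ey^e .
\]
This curve is generically reduced, and at its generic points the coefficients of $\omega$ generate $(x_0,\rho)$. It has no component in $\{z_0z_1=0\}$, so $\omega$ vanishes along neither $\{z_0=0\}$ nor $\{z_1=0\}$.

By \eqref{eq:w}, the only other possible divisorial zeros of $\omega$ are $\{x_0=0\}$ and $\{\ell=0\}$. Both contain the line above, so neither occurs. Hence $N_\F=\OO_X(e+1)$ and $\deg\F=e-1$.

\emph{The chart $x_0=1$.} Here $\omega=\ell\,dc-\lambda c\,d\ell$, so $\ell,c\in\I_{\Per}$. The scheme $\{\ell=c=0\}$ has equations
\[
y=x_1^2,\qquad z_1^{e-1}=U(1)\,x_1^{2e-1}-x_1^{e-1},\qquad z_0^{e-1}=-1-(U(1)+a_e)\,x_1^{2e},
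\]
and is a generically reduced curve.

By Lemma \ref{lem:pure}, $\Per(\F)$ is reduced.
\end{proof}

\end{document}
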